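# A short proof of the nonlinear Calderón–Zygmund $L^2$ theorem for $-|Du|^\gamma\Delta_p^Nu=f$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Miao, Peng and Zhou on the Dirichlet problem for $-|Du|^\gamma\Delta_p^Nu=f\in L^2$, in convex domains and in Lipschitz domains with small weak curvature. It rests on one integration by parts and on Rolle's theorem. It also enlarges the range of $\gamma$, and in nonconvex domains it removes the restriction $\gamma\le p-2$.

## 1. Introduction

Let $n\ge2$ and $p>1$, and let $\Omega\subset\mathbb R^n$ be a bounded domain. For $\epsilon\ge0$ put
$$F_\epsilon[v]=-(|Dv|^2+\epsilon)^{\gamma/2}\Big(\Delta v+(p-2)\frac{\langle D^2v\,Dv,Dv\rangle}{|Dv|^2+\epsilon}\Big).$$
We study the problem
$$F_0[u]=-|Du|^\gamma\Delta_p^Nu=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}$$
As in [MPZ], an *approximation solution* of (1) is a limit in $W^{1,s}_0(\Omega)$, for some $s>1$, of viscosity solutions with bounded continuous data $f_j\to f$ in $L^2(\Omega)$. Viscosity solutions are recalled in Section 3.

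Call an exponent $\alpha$ *admissible* if
$$\frac{1+\alpha}{p-1}>\frac{n-2}{2(n-1)}.$$
In particular $\alpha>-1$. The exponent $p-2$ is always admissible. Let $r=2n/(n-2)$ if $n\ge3$, and let $r\in(2,\infty)$ be arbitrary if $n=2$. Put $q=(1+\gamma)r$.

Let $\mathcal X=L^{n-1,\infty}$ if $n\ge3$ and $\mathcal X=L^{1,\infty}\log L$ if $n=2$. For a Lipschitz domain with $\partial\Omega\in W^2\mathcal X$ and weak second fundamental form $\mathcal B$, put
$$\Psi_\Omega=\lim_{\rho\to0}\ \sup_{x\in\partial\Omega}\|\mathcal B\|_{\mathcal X(\partial\Omega\cap B_\rho(x))}.$$

**Theorem.** *Let $\gamma$ be admissible and $q>1$. Assume that either*

*(a) $\Omega$ is convex, or*

*(b) $\Omega$ is Lipschitz with constant $L$, $\partial\Omega\in W^2\mathcal X$, and $\Psi_\Omega<\sigma$, where $\sigma=\sigma(n,p,\gamma,L)>0$ is sufficiently small.*

*Then for every $f\in L^2(\Omega)$, problem (1) has an approximation solution $u\in W_0^{1,q}(\Omega)$ with $|Du|^\gamma Du\in W^{1,2}(\Omega)$ and*
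$$\|D(|Du|^\gamma Du)\|_2\le C\|f\|_2,\qquad \|Du\|_q^{1+\gamma}\le CS\|f\|_2. \tag{2}$$
*If also $f\in C(\Omega)$, then $u\in C(\Omega)$ and $u$ is a viscosity solution.*

*Here $S=S(n)$ if $n\ge3$, and $S=C(r)|\Omega|^{1/r}$ if $n=2$. In case (a), $C=C(n,p,\gamma)$. In case (b), $C$ also depends on $\Omega$.*

### Previous results

For the Laplacian, (2) is the classical Kadlec–Miranda–Talenti estimate; see [G]. Cianchi and Maz'ya [CM2] treated the $p$-Laplacian, $\gamma=p-2$. Attouchi and Ruosteenoja [AR] obtained local $W^{2,2}$ estimates for some other exponents.

The best previous result is due to Miao, Peng and Zhou [MPZ, Theorems 1.1 and 1.2], and I know of no other proof of it. They assume $\gamma>-4/(n+2)$, and in case (b) also $\gamma\le p-2$. A pointwise inequality of the kind they need was obtained earlier by Haarala and Sarsa [HS] from Cordes' matrix inequalities.

### What is new

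The proof is simpler at each of its four stages.

- The pointwise inequality follows from one substitution in a block matrix. This replaces [MPZ, §3] and the Cordes theory of [HS].
- Rolle's theorem gives the required Sobolev inequality with no lower-order term and no dependence on the shape of $\Omega$. In [MPZ, §4.2] this step uses the theory of equations with $L^1$ data, even for convex domains.
- Continuity follows from one more use of the basic estimate. This replaces the two Moser iterations and the barrier argument of [MPZ, §§5–6].
- Gradients converge because $\xi\mapsto|\xi|^\gamma\xi$ is injective. This replaces the penalized equation, uniqueness theorem, $C^{1,\alpha}$ estimates and monotonicity argument of [MPZ, §§7–8]. Their intermediate Theorem 1.5, on arbitrary viscosity solutions, is neither needed nor reproved.

The result also covers more exponents. For $n\ge3$, the condition $q>1$ reads $\gamma>-(n+2)/(2n)$, which is weaker than $\gamma>-4/(n+2)$. Case (b) with $\gamma>p-2$ was left open in [MPZ, Remark 1.4(iii)].

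### Three necessary corrections

Three details of the statements printed in [MPZ] are false as written. The Theorem corrects them.

1. *The space $W_0^{1,2}$.* The Theorem gives $u\in W_0^{1,2}$ when $q\ge2$, that is, for $\gamma\ge-2/n$ (with $r$ large if $n=2$). In [MPZ] this is asserted for all admissible $\gamma>-4/(n+2)$.

   Take $n=3$, $p=5/4$, $\gamma=p-2=-3/4$, $\Omega=B_1$ and $f=|x|^{-11/8}\in L^2$. Viscosity solutions of the $p$-Poisson equation are weak solutions [JJ]. So every approximation solution satisfies $-\operatorname{div}(|Du|^{-3/4}Du)=f$ in distributions. The mean of $|Du|^{1/4}$ over almost every sphere $\partial B_\rho$ is then at least $c\rho^{-3/8}$. By Jensen's inequality the mean of $|Du|^2$ is at least $c\rho^{-3}$, so $Du\notin L^2$.

2. *The constant for $n=2$.* The factor $|\Omega|^{1/r}$ is forced by scaling, already for the Laplacian.

3. *The constant in (b).* It cannot depend on $\Omega$ only through $L$ and the diameter. Smooth domains have $\Psi_\Omega=0$. Rounding the corners of an L-shaped domain would therefore give $W^{2,2}$ regularity for the Poisson problem there, which is false [G].

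### Results used

Besides the theorems of Rellich, Morrey and Vitali and elementary inequalities, we use three classical facts.

**(R) Riesz potentials.** The operator $h\mapsto\int_\Omega|x-y|^{1-n}h(y)\,dy$ maps $L^2(\Omega)$ to $L^r(\Omega)$. Its norm is at most $C(n)$ if $n\ge3$ (Hardy–Littlewood–Sobolev), and at most $C(r)|\Omega|^{1/r}$ if $n=2$ [GT, Lemma 7.12].

**(E) Classical solvability** [GT, Theorems 15.10 and 6.19]. Let $G$ be a smooth bounded open set. Let $a(\xi)$ be a smooth, symmetric, uniformly elliptic matrix and $b(x,\xi)$ a smooth function, with
$$|a|+|\xi||D_\xi a|\le C,\qquad |b|+|D_xb|+|\xi||D_\xi b|\le C(1+|\xi|).$$
Then $\operatorname{tr}(a(Dv)D^2v)+b(x,Dv)=0$ has a solution $v\in C^\infty(\overline G)$ vanishing on $\partial G$.

Since $\gamma>-1$, this applies to $F_\epsilon[v]=g$ for $\epsilon>0$ and smooth $g$, with $b=g(x)(|\xi|^2+\epsilon)^{-\gamma/2}$. We use only existence, and no estimate from this theory.

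**(Tr) Half-space trace inequality** (the flat case of the weighted trace inequality in [CM2]). For Lipschitz $h$ supported in a unit ball,
$$\int_{\mathbb R^{n-1}}|\mu(y')|\,h(y',0)^2\,dy'\le C(n)\|\mu\|_{\mathcal X}\int_{\{y_n<0\}}|Dh|^2.$$
This is needed only in case (b).

Sections 2 and 3 contain the whole proof in case (a). Section 4 adds what is needed for (b).

## 2. Estimates for smooth functions

Let $G\subset\Omega$ be a smooth open set, with outer normal $\nu$ and mean curvature $H=\operatorname{div}_{\partial G}\nu$. Norms in this section are taken over $G$. We assume that
$$-\int_{\partial G}Hh^2\le\delta\int_G|Dh|^2+K^2\int_Gh^2\qquad\text{for all }h\in C^1(\overline G). \tag{3}$$
If $G$ is convex, then $H\ge0$, so (3) holds with $K=0$ and any $\delta\ge0$.

Let $v\in C^\infty(\overline G)$ vanish on $\partial G$, and let $\epsilon>0$. For admissible $\alpha$ put
$$g=F_\epsilon[v],\qquad w=(|Dv|^2+\epsilon)^{1/2},\qquad W=1+w,\qquad V_\alpha=w^\gamma W^{\alpha-\gamma}Dv.$$
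The field of main interest is $V_\gamma=w^\gamma Dv$. Considering $w\le2$ and $w\ge2$ separately, we see that
$$|V_\alpha|\le W^{1+\alpha}\le C(1+|V_\alpha|)\qquad\text{if }\epsilon\le1. \tag{4}$$

**Lemma 1.** *If $X=a\,Dv$ with any scalar function $a\in C^1(\overline G)$, then $\|X\|_r\le S\|DX\|_2$.*

*Proof.* Fix $x\in G$ and a unit vector $e$. The function $v$ vanishes at both ends of the chord of $G$ through $x$ in direction $e$. By Rolle's theorem $Dv\cdot e$, and hence $X\cdot e$, vanishes somewhere on this chord. Thus
$$|X(x)\cdot e|\le\int_{\mathbb R}(\mathbf 1_G|DX|)(x+te)\,dt.$$
Integrating over $e$ gives $|X(x)|\le C(n)\int_G|x-y|^{1-n}|DX(y)|\,dy$. Now apply (R). ∎

For $a=1$ this pointwise bound is in [CM1]. What matters here is that it holds with an arbitrary factor $a$.

**Lemma 2.** *Let $\alpha$ be admissible. There are $\delta_\alpha,C>0$, depending only on $n,p,\gamma,\alpha$, such that if $\delta\le\delta_\alpha$, then for all $\zeta\in C^\infty(\overline G)$,*
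$$\|D(\zeta V_\alpha)\|_2\le C\|\zeta W^{\alpha-\gamma}g\|_2+C\big\|(|D\zeta|+K|\zeta|)V_\alpha\big\|_2.$$

*Proof.* Let $Q(M)=\operatorname{tr}(M^2)-(\operatorname{tr}M)^2$ and $\ell=-W^{\alpha-\gamma}g$. At a given point, rotate the coordinates so that $Dv=|Dv|e_n$. Write
$$w^\gamma W^{\alpha-\gamma}D^2v=\begin{pmatrix}A&z\\ z^T&d\end{pmatrix},$$
with $A$ symmetric of size $n-1$. The chain rule and the definition of $g$ give
$$DV_\alpha=\begin{pmatrix}A&z\\ \lambda z^T&\lambda d\end{pmatrix},\qquad \operatorname{tr}A+\kappa d=\ell, \tag{5}$$
where
$$\lambda=1+\theta\,\frac{\gamma+\alpha w}{1+w},\qquad \kappa=1+\theta(p-2),\qquad \theta=\frac{|Dv|^2}{w^2}\in[0,1].$$
The quotient $(\gamma+\alpha w)/(1+w)$ lies between $\gamma$ and $\alpha$. So $\lambda$ and $\kappa$ lie between positive constants, and
$$\frac\lambda\kappa\ge\min\Big\{1,\frac{1+\gamma}{p-1},\frac{1+\alpha}{p-1}\Big\}>\frac{n-2}{2(n-1)}. \tag{6}$$
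Substituting $d=(\ell-\operatorname{tr}A)/\kappa$, we get
$$
\begin{aligned}
Q(DV_\alpha)&=|A|^2-(\operatorname{tr}A)^2+2\lambda|z|^2-2\lambda d\operatorname{tr}A\\
&=|A|^2-\Big(1-\frac{2\lambda}\kappa\Big)(\operatorname{tr}A)^2+2\lambda|z|^2-\frac{2\lambda}\kappa\,\ell\operatorname{tr}A.
\end{aligned}
$$
By (6) and $(\operatorname{tr}A)^2\le(n-1)|A|^2$, the first two terms of the last line sum to at least $c|A|^2$. Since $|d|\le C(|A|+|\ell|)$, Young's inequality gives
$$c|DV_\alpha|^2\le Q(DV_\alpha)+C\ell^2.$$
This is a case of the inequality of [HS].

Let $X=\zeta V_\alpha$. Then $\zeta DV_\alpha=DX-V_\alpha\otimes D\zeta$. As $Q$ is quadratic, Young's inequality gives, with new constants,
$$c|DX|^2\le Q(DX)+C\zeta^2\ell^2+C|D\zeta|^2|V_\alpha|^2. \tag{7}$$

We integrate by parts in the classical way [G, §3.1.1]. One has $Q(DX)=\operatorname{div}\big(DX\,X-(\operatorname{div}X)X\big)$. On $\partial G$ we have $X=h\nu$ for a scalar $h$, so
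$$\big(DX\,X-(\operatorname{div}X)X\big)\cdot\nu=-h\operatorname{div}_{\partial G}(h\nu)=-H|X|^2.$$
Applying (3) to the components of $X$ gives $\int_GQ(DX)\le\delta\|DX\|_2^2+K^2\|X\|_2^2$. Integrate (7) and take $\delta_\alpha=c/2$. ∎

We use only three exponents: $\gamma$, $\gamma+n$, and, in case (b), a fixed admissible $\beta<\min\{\gamma,p-2\}$. From now on
$$\delta=\min\{\delta_\beta,\delta_\gamma,\delta_{\gamma+n}\}.$$

**Proposition 3.** *We have $\|DV_\gamma\|_2\le C\big(\|g\|_2+\epsilon^{(1+\gamma)/2}\big)$. If $K=0$, then $C=C(n,p,\gamma)$. Otherwise $C$ also depends on $K$ and $\operatorname{diam}\Omega$.*

For $K=0$ this is Lemma 2 with $\alpha=\gamma$ and $\zeta=1$. The case $K>0$ is proved in Section 4.1.

**Lemma 4.** *Let $\epsilon\le1$ and $\|W\|_1\le M$. Let $B\subset\mathbb R^n$ be a ball such that $|g|\le M$ on $G\cap2B$. Then $\|Dv\|_{L^{2n}(G\cap B)}\le C$, where $C$ depends only on $n,p,\gamma,r,K,M,B,\Omega$.*

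*Proof.* Take $\eta\in C_c^\infty(2B)$ with $0\le\eta\le1$ and $\eta=1$ on $B$. Let $\alpha=\gamma+n$ and $U=W^{1+\alpha}$. Fix an integer $m$ with $\frac1r+\frac{1+\alpha}m\le\frac12$.

Apply Lemmas 1 and 2 to $\eta^mV_\alpha$. Using (4), the bound $W^{\alpha-\gamma}\le U$, and then Hölder's inequality, we obtain
$$\|\eta^mU\|_r\le C+C\|\eta^{m-1}U\|_2\le C+C\|\eta^mU\|_r^{1-1/m}\,\|W\|_1^{(1+\alpha)/m}.$$
Hence $\|\eta^mU\|_r\le C$. This suffices because $(1+\alpha)r>2n$. ∎

## 3. Passing to the limit

### 3.1. Viscosity solutions

We use the definition in [MPZ]. A function $u\in C(\Omega)$ is a *subsolution* if the following holds whenever $\phi\in C^2$ and $u-\phi$ has a local maximum at $x_0$. If $D\phi(x_0)\ne0$, then $F_0[\phi](x_0)\le f(x_0)$. If $D\phi(x_0)=0$, then:

- for $\gamma>0$, we have $0\le f(x_0)$;
- for $\gamma=0$, we have $-\Delta\phi-(p-2)\langle D^2\phi\,e,e\rangle\le f$ at $x_0$ for some unit vector $e$;
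- for $\gamma<0$, provided the critical point $x_0$ is isolated, we have
$$\liminf_{x\to x_0,\ x\neq x_0}F_0[\phi](x)\le f(x_0). \tag{8}$$

It is a *solution* if, in addition, $-u$ is a subsolution for $-f$.

The following stability property is standard. We include a proof, using the usual translation argument for singular equations (compare [BD]).

**Lemma 5.** *Suppose that $\epsilon_k\downarrow0$, that $v_k$ is smooth on each compact subset of $\Omega$ for large $k$, and that $v_k\to u$ and $F_{\epsilon_k}[v_k]\to f$ locally uniformly. Then $u$ is a viscosity solution of $F_0[u]=f$.*

*Proof.* By symmetry it suffices to show that $u$ is a subsolution. If $u-\phi$ has a strict local maximum at $x_0$, then $v_k-\phi$ has local maxima at points $x_k\to x_0$. By ellipticity,
$$F_{\epsilon_k}[\phi](x_k)\le F_{\epsilon_k}[v_k](x_k)\to f(x_0). \tag{9}$$
This settles the case $D\phi(x_0)\ne0$, since adding $|x-x_0|^4$ to $\phi$ makes the maximum strict.

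It remains to prove (8) at isolated critical points, for every $\gamma$. The conditions for $\gamma\ge0$ then follow by applying (8) to $\phi+t|x-x_0|^2$, whose critical point is nondegenerate for small $t>0$, and letting $t\to0$.

Let $x_0=0$. If the maximum is not strict, there are noncritical local maximum points tending to $0$, and (8) follows from the case already settled.

If it is strict, let $x_y$ maximize $u-\phi(\cdot-y)$ over a fixed small closed ball about $0$. Then $x_y\to0$ as $y\to0$. If $x_y\ne y$ along a sequence $y\to0$, then $F_0[\phi](x_y-y)\le f(x_y)$ along that sequence, and (8) follows.

Otherwise $u(x)-u(y)\le\phi(x-y)-\phi(0)\le C|x-y|^2$ for all small $x,y$. So $u$ is constant near $0$, and $\phi$ has a strict local minimum at $0$. Minimizing $\phi(x)-\xi\cdot x$ for small $\xi\ne0$ produces noncritical points of $\phi$, tending to $0$, at which $D^2\phi\ge0$. Hence the left side of (8) is at most $0$.

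Finally, apply (9) to the test function $|x|^{2m}$. Since $\gamma>-1$, for large $m$ we have $F_\epsilon[|x|^{2m}]\to0$ as $x\to0$, uniformly in $\epsilon\in(0,1]$. Thus $f(0)\ge0$, and (8) holds. ∎

### 3.2. Proof of the Theorem

Choose smooth open sets $G_k\subset\Omega$ satisfying (3) with a common $K$, such that every compact subset of $\Omega$ lies in $G_k$ for large $k$. In case (a), take smooth convex sets, such as sublevel sets of the mollified Minkowski functional, and $K=0$. In case (b), use Lemma 6 below. Fix $s\in(1,q)$.

**Claim.** *Let $k$ run through an infinite set of positive integers, and let $g_k\in C_c^\infty(\Omega)$ converge to $f$ in $L^2$. Let $v_k$ be a solution, given by (E), of*
$$F_{1/k}[v_k]=g_k\ \text{ in }G_k,\qquad v_k=0\ \text{ on }\partial G_k, \tag{10}$$
*extended by zero. Then a subsequence converges in $W_0^{1,s}(\Omega)$ to some $u\in W_0^{1,q}(\Omega)$ with $|Du|^\gamma Du\in W^{1,2}(\Omega)$ that satisfies (2). Moreover:*

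*(i) if $g_k\to f$ locally uniformly, then $u\in C(\Omega)$ is a viscosity solution;*

*(ii) if the $g_k$ are uniformly bounded, then $u\in C(\overline\Omega)$ and $u=0$ on $\partial\Omega$.*

*Proof.* Let $X_k=(|Dv_k|^2+1/k)^{\gamma/2}Dv_k$. By Proposition 3 and Lemma 1,
$$\limsup\|DX_k\|_{L^2(G_k)}\le C\|f\|_2,\qquad \limsup\|X_k\|_{L^r(G_k)}\le CS\|f\|_2.$$
By (4), $Dv_k$ is bounded in $L^q(\Omega)$. By Rellich's theorem on balls, a subsequence of $X_k$ converges almost everywhere, and weakly in $W^{1,2}_{\rm loc}$, to a field $X$. By lower semicontinuity, $X$ obeys the same two bounds on $\Omega$.

Consider a point at which $X_k\to X$. There $Dv_k$ is bounded, by (4), and each of its limit points $\xi$ satisfies $|\xi|^\gamma\xi=X$. (For $\xi=0$ use $|X_k|\le(|Dv_k|^2+1/k)^{(1+\gamma)/2}$.) This equation has only one solution. Hence $Dv_k$ converges almost everywhere, and in $L^s$ by Vitali's theorem.

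Thus $v_k\to u$ in $W_0^{1,s}$ and weakly in $W_0^{1,q}$, and $X=|Du|^\gamma Du$. This proves (2).

In case (i), Lemma 4 and Morrey's theorem show that $v_k\to u$ uniformly on every ball $B$ with $2B\Subset\Omega$, so Lemma 5 applies. In case (ii), they give uniform convergence on a ball containing $\overline\Omega$, and every $v_k$ vanishes outside $\Omega$. ∎

Now let $f\in L^2(\Omega)$. Choose $f_j\in C_c^\infty(\Omega)$ converging to $f$ in $L^2$, and also locally uniformly if $f$ is continuous. Let $v_{j,k}$ solve (10) with right side $f_j$.

For each fixed $j$, the Claim gives a viscosity solution $u_j\in C(\overline\Omega)\cap W_0^{1,q}(\Omega)$ of (1) with datum $f_j$. It also lets us choose $k_1<k_2<\cdots$ with
$$\|v_{j,k_j}-u_j\|_{W^{1,s}}\le1/j.$$
Apply the Claim once more, to the sequence $v_{j,k_j}$. Its limit $u$ satisfies (2), and it is a continuous viscosity solution if $f$ is continuous. Along the same subsequence $u_j\to u$ in $W_0^{1,s}$, so $u$ is an approximation solution. ∎

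## 4. Nonconvex domains

### 4.1. Proof of Proposition 3 for $K>0$

We must remove the lower-order term in Lemma 2. We do this by combining the estimate at the exponent $\beta<p-2$ with the divergence structure of the $p$-Laplacian.

Replacing $(v,\epsilon)$ by $(cv,c^2\epsilon)$ multiplies both sides of the desired inequality by $c^{1+\gamma}$. So we may assume $\|g\|_2+\epsilon^{(1+\gamma)/2}=1$. We may also assume
$$0<p-2-\beta\le(1+\beta)\,r/2. \tag{11}$$
For $n\ge3$ this follows from the admissibility of $\beta$. For $n=2$ we take $r$ large, since the proposition does not involve $r$.

For $\alpha\in\{\beta,\gamma\}$ we have $W^{\alpha-\gamma}\le1$. So Lemmas 1 and 2 with $\zeta=1$, together with (4), give
$$N_\alpha:=\|W^{1+\alpha}\|_r+\|DV_\alpha\|_2\le C\big(1+\|W^{1+\alpha}\|_2\big). \tag{12}$$

Fix a smooth function $\chi$ with $0\le\chi\le1$, $\chi=0$ on $[0,2]$ and $\chi=1$ on $[3,\infty)$. Define $Z$ and $\Lambda\ge1$ by
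$$Z=\chi(w)w^{p-2}Dv,\qquad \Lambda^{p-1}=1+\|\operatorname{div}Z\|_1.$$

*Step 1: $N_\alpha\le C\Lambda^{1+\alpha}$.* We use the truncation argument of [B]. For $t\ge1$ let $T=\max\{-t,\min\{v,t\}\}$. Note that $|Dv|^p\le C(1+Z\cdot Dv)$. Poincaré's inequality and an integration by parts give
$$t^p\,|\{|Dv|\ge t\}|\le\int_G\big(|T|^p+|DT|^p\big)\le C\int_G(1+Z\cdot DT)\le Ct\Lambda^{p-1}.$$
Split $G$ according to whether $|Dv|<t$. By Hölder's inequality,
$$\|W^{1+\alpha}\|_2\le Ct^{1+\alpha}+C(\Lambda/t)^{(p-1)(\frac12-\frac1r)}N_\alpha.$$
Take $t$ to be a large fixed multiple of $\Lambda$. The last term is then absorbed in (12), and $N_\alpha\le C\Lambda^{1+\alpha}$.

*Step 2: $\Lambda\le C$.* Since $\operatorname{div}(w^{p-2}Dv)=-w^{p-2-\gamma}g$,
$$\operatorname{div}Z=-\chi(w)w^{p-2-\gamma}g+\chi'(w)w^{p-2}Dw\cdot Dv.$$
On $\{2\le w\le3\}$ we have $|Dw|\le|D^2v|\le C|DV_\beta|$, by (5). Hence
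$$|\operatorname{div}Z|\le W^{p-2-\beta}|g|+C|DV_\beta|.$$
By Hölder's inequality, (11), and Step 1 with $\alpha=\beta$,
$$\Lambda^{p-1}\le1+\|W^{p-2-\beta}\|_2+CN_\beta\le C\big(\Lambda^{p-2-\beta}+\Lambda^{1+\beta}\big).$$
Both exponents on the right are smaller than $p-1$, because $-1<\beta<p-2$. Therefore $\Lambda\le C$.

Step 1 with $\alpha=\gamma$ now gives $\|DV_\gamma\|_2\le C$. ∎

### 4.2. Smoothing the domain

The last lemma is purely geometric. Results of this kind are known [CM2, A] and are used without proof in [MPZ]. We include a proof, using a defining function as in [A].

**Lemma 6.** *Let $\Omega$ be Lipschitz with constant $L$, with $\partial\Omega\in W^2\mathcal X$ and $\Psi_\Omega<\sigma$. Then $\Omega$ is exhausted by smooth open sets satisfying (3) with a common $K$ and with $C(n,L)\sigma$ in place of $\delta$.*

In the Theorem we therefore take $\sigma=\delta/C(n,L)$.

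*Proof.* In this proof $C$ depends only on $n$ and $L$. Cover $\partial\Omega$ by finitely many small coordinate cylinders $U_i$, with upward unit vectors $e_i$. We arrange that in the doubled cylinder $2U_i$ we have $\Omega=\{y_n<\psi_i(y')\}$, where $\psi_i$ is $L$-Lipschitz and its graph stays away from the top and bottom of $U_i$. Since $|D^2\psi_i|\le C|\mathcal B|$, we have $\|D^2\psi_i\|_{\mathcal X}\le C\sigma$ if the cylinders are small enough.

Choose $\eta_i\in C_c^\infty(U_i)$ with $\sum\eta_i^2\le1$, and with equality near $\partial\Omega$. Let $\varphi_t$ be a standard mollifier, and put $\psi_{i,t}=\psi_i*\varphi_t-(L+1)t<\psi_i$. Define
$$\rho_t=\sum_i\eta_i^2\,\big(y_n-\psi_{i,t}(y')\big)-\Big(1-\sum_i\eta_i^2\Big),\qquad G_t=\{x\in\Omega:\rho_t(x)<0\},$$
where each summand is written in its own coordinates. Then $\rho_t>0$ on $\partial\Omega$. As $t\to0$, $\rho_t$ converges uniformly to a continuous function that is negative in $\Omega$. So the sets $G_t\Subset\Omega$ exhaust $\Omega$.

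For small $t$, at points $x\in U_j$ in a fixed small neighbourhood of $\partial\Omega$, we have
$$|D\rho_t|\le C,\qquad D\rho_t\cdot e_j\ge1/C.$$
Indeed, the terms containing $D\eta_i$ are as small as we wish, because they carry the factor $y_n-\psi_{i,t}$. The gradient of $y_n-\psi_{i,t}$ is an average of vectors $(1+|D\psi_i|^2)^{1/2}\nu$, where $\nu$ is the outer normal of $\Omega$ at points close to $x$. These points lie in $2U_j$, where $\nu\cdot e_j\ge(1+L^2)^{-1/2}$. Both bounds follow.

Thus $G_t$ is smooth, and in each $U_j$ it is the subgraph of a $C$-Lipschitz function. On $\partial G_t$,
$$|H|\le C|D^2\rho_t|\le\sum_i\eta_i^2\big(C|D^2\psi_{i,t}|+K_0\big),$$
with $K_0$ independent of $t$.

Flatten $\partial G_t\cap U_i$ by a vertical shear. Mollification does not increase the $\mathcal X$-norm, so (Tr) gives
$$\int_{\partial G_t}|D^2\psi_{i,t}|(\eta_ih)^2\le C\sigma\int_{G_t}|D(\eta_ih)|^2.$$
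Integration along vertical lines and Young's inequality give
$$K_0\int_{\partial G_t}(\eta_ih)^2\le CK_0\int_{G_t}|\eta_ih|\,|D(\eta_ih)|\le\sigma\int_{G_t}|D(\eta_ih)|^2+K_1\int_{G_t}h^2.$$
Sum over $i$ and use $\sum_i|D(\eta_ih)|^2\le2|Dh|^2+K_2h^2$. Since $K_1$ and $K_2$ do not depend on $t$, the lemma follows. ∎

This completes the proof of the Theorem in both cases.
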